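\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator{\round}{round}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}

\title{Sparse juntas on product spaces, with optimal loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a Boolean function on a finite product probability space which is $\epsilon$-close to degree~$d$ in $L_2$. We prove that $f$ is $2^{O(d)}\epsilon$-close to a degree~$d$ sparse junta with integer coefficients, and that the sparse juntas which arise are themselves $2^{O(d)}\epsilon$-close to Boolean. Dinur, Filmus and Harsha proved such a characterization for the biased hypercube, with an unspecified dependence on~$d$.

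If we give up the degree of the approximation, the error drops to $O(\sqrt d\,\epsilon)$. In particular, $f$ is that close to a decision list of width $2^{O(d)}$, however small $\epsilon$ is. The factors $2^{O(d)}$ and $O(\sqrt d)$ are both optimal.

We also determine the two exponents of junta approximation which Dinur, Filmus and Harsha left open.
\end{abstract}

\section{Introduction}

Suppose that a Boolean function $f$ on the uniform hypercube is $\epsilon$-close to a polynomial of degree~$d$. Then $f$ is close to a junta. This is due to Nisan and Szegedy~\cite{NS} for $\epsilon=0$, to Friedgut, Kalai and Naor~\cite{FKN} for $d=1$, and in general to Kindler and Safra~\cite{KS,KK}, whose theorem puts $f$ within $2^{O(d)}\epsilon$ of a Boolean degree~$d$ function. That bound is useful only for exponentially small $\epsilon$. Bourgain's tail theorem~\cite{Bou02}, in the sharp form of Kindler, Kirshner and O'Donnell~\cite{KKO}, covers the whole range $\epsilon\ll1/\sqrt d$, and puts $f$ within $O(\sqrt d\,\epsilon)$ of a junta. We call the factor multiplying $\epsilon$ the \emph{loss}.

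Both statements fail under the biased measure $\mu_p$ when $p$ is small, as the OR of $\sqrt\epsilon/p$ variables shows. Extending the case $d=1$ due to Filmus~\cite{Fil16}, Dinur, Filmus and Harsha~\cite{DFH} showed that the right approximators are degree~$d$ \emph{sparse juntas}, which may have many monomials, few of which are non-zero on a typical input. Their loss does not depend on $p$, but it is an unspecified function of $d$, and their argument makes it at least doubly exponential.

Recently, Filmus and Minzer~\cite{FM}, building on Hatami~\cite{Hat} and on Liu and Meng~\cite{LM}, proved a biased version of Bourgain's theorem: $f$ is $O(\sqrt d\,\epsilon)$-close to a decision list of width $2^{O(d)}/\epsilon^{O(1)}$. Here the loss is the right one, but the width is unbounded as $\epsilon\to0$.

In this paper we prove theorems of both kinds on every finite product space. The losses are those of the uniform hypercube, and the complexity of the approximators depends only on~$d$. For earlier work on general product spaces when $d=1$, see~\cite{JOW,RS}.

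\subsection{Main results}

Throughout, $(\Omega,\mu)=\prod_{i=1}^n(\Omega_i,\mu_i)$ is a finite product space with full support, and $d\ge1$. A function has \emph{degree~$d$} if it is a sum of functions of at most $d$ coordinates each. Two functions are \emph{$\epsilon$-close} if $\|f-g\|^2=\EE[(f-g)^2]\le\epsilon$. Hidden constants are absolute unless stated otherwise.

Fix a \emph{base point} $b\in\Omega$. Every function has a unique expansion $g=\sum_S g_S$ in which $g_S$ depends only on $x_S$ and vanishes whenever $x_i=b_i$ for some $i\in S$. We call the $g_S$ the \emph{monomials} of $g$ at $b$.

A \emph{system of width $k$} is a family $(w_S)_{|S|\le k}$ of non-negative functions, where $w_S$ depends only on $x_S$. It is \emph{$K$-sparse} if
\[
 \sum_{S\supseteq R}\EE[w_S\mid x_R]\le K\qquad\text{for every $R\subseteq[n]$ and every value of $x_R$.}
\]
A \emph{$(d,K)$-sparse junta at $b$} is an integer-valued degree~$d$ function for which $(|g_S|)_{|S|\le d}$ is $K$-sparse.

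Let $Q(b,x)=\prod_i\{b_i,x_i\}$. A point $y$ is a \emph{minimal non-Boolean input} of $g$ if it is the only point of $Q(b,y)$ at which $g\notin\{0,1\}$. We write $\beta(g)$ for the expected number of such inputs in $Q(b,x)$, where $x\sim\mu$.

\begin{theorem}[Main]\label{thm:main}
If $f\colon\Omega\to\{0,1\}$ is $\epsilon$-close to degree~$d$, then there are a base point $b$ and a function $g$, which is $2^{O(d)}\epsilon$-close to $f$, such that:
\begin{enumerate}[(i)]
\item $g$ is a $(d,2\cdot6^d)$-sparse junta at $b$.
\item $\beta(g)\le2^{O(d)}\epsilon$.
\end{enumerate}
Any point $b$ with $\mu_i(b_i)\ge1/2$ for all $i$ can serve as the base point.

Conversely, if $g$ satisfies (i) and (ii), then $\round(g,\{0,1\})$ is $2^{O(d)}\epsilon$-close to $g$, and hence to degree~$d$.
\end{theorem}

On $(\{0,1\}^n,\mu_p)$ with $p\le1/2$ we can take $b=0$. Then $g=\sum_S\tilde g(S)\prod_{i\in S}y_i$ has integer coefficients, and the two properties read
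\[
 \sum_{S\supseteq R}|\tilde g(S)|\,p^{|S\setminus R|}\le2\cdot6^d\quad\text{for all }R,
 \qquad
 \sum_{y\text{ minimal non-Boolean}}p^{|y|}\le2^{O(d)}\epsilon .
\]
These are properties (ii) and (iii) of~\cite[Theorem~1.1]{DFH}, with singly exponential constants.

That theorem also makes $g$ Boolean on inputs of weight at most $d$, where we ask only for integer coefficients. The correction procedure of~\cite[Section~5.2]{DFH} restores this property. It does not change $g$ on any $Q(0,y)$ on which $g$ is Boolean, so the probability that $f\ne g$ remains $2^{O(d)}\epsilon$. It does worsen the constants in (i) and (ii), and we do not know whether this can be avoided.

\emph{The exponential loss is necessary.} Let $f=y_1\cdots y_{d+1}$, where $\Pr[y_i=1]=p_i\le1/2$. Its distance from degree~$d$ is $\epsilon=\prod_ip_i(1-p_i)$. An integer-valued degree~$d$ function differs from $f$ at some point, and so is at distance at least $\prod_ip_i$. The loss is therefore at least $2^{d+1}$ on the uniform hypercube. Letting $p_1\to0$ shows that it is at least $2^d$ even for arbitrarily small $\epsilon$, in contrast to Theorem~\ref{thm:ks} below. We do not determine the best base of the exponential.

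\subsubsection*{Tail theorem}

To get a statement for the whole range of $\epsilon$ we must therefore give up the degree. We can keep the width and the sparsity. Write $(x_J,a_{-J})$ for the point which agrees with $x$ on $J$ and with $a$ elsewhere.

\begin{theorem}\label{thm:tail}
There is $K=2^{O(d)}$ for which the following holds. If $f\colon\Omega\to\{0,1\}$ is $\epsilon$-close to degree~$d$, then there are a point $a$ and a $K$-sparse system of Boolean functions $(w_S)_{|S|\le d}$ such that, with $J(x)=\bigcup\{S:w_S(x)=1\}$ and $N=\sum_Sw_S$,
\[
 \Pr_x\bigl[f(x)\ne f(x_{J(x)},a_{-J(x)})\bigr]=O(\sqrt d\,\epsilon)
 \qquad\text{and}\qquad
 \EE[(N-K)_+]\le K\epsilon .
\]
\end{theorem}

The approximator is a pseudo-junta in the sense of~\cite{Hat}. \emph{The loss $\sqrt d$ is necessary.} Indeed, on the uniform hypercube at most $2^dK$ of the $w_S$ are non-zero, so the approximator is a $2^{O(d)}$-junta. Majority on many bits is $\Omega(1)$-far from all such juntas, and is $O(1/\sqrt d)$-close to degree~$d$~\cite[Section~5.3]{OD}.

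A \emph{decision list of width $W$} is a sequence of rules ``if $x_T=t$ then output $c$'' with $|T|\le W$, of which the first applicable one is used. On the hypercube it is \emph{positive} if every $t$ is all-ones.

\begin{corollary}\label{cor:list}
If $f\colon\Omega\to\{0,1\}$ is $\epsilon$-close to degree~$d$, then it is $O(\sqrt d\,\epsilon)$-close to a decision list of width $2^{O(d)}$. On $(\{0,1\}^n,\mu_p)$ with $p\le1/2$ the list can be taken positive, and if $f$ is monotone then it can be taken to be a monotone DNF.
\end{corollary}

On the biased hypercube with $\epsilon\ge2^{-O(d)}$, this is due to Filmus and Minzer~\cite{FM}. The corollary removes the factor $1/\epsilon^{O(1)}$ from both of their tail theorems.

\subsubsection*{Junta approximation}

Consider again $\mu_p$ with $p\le1/2$, and allow constants to depend on~$d$. Let $m_d$ be the largest $m$ for which some univariate degree~$d$ polynomial $P$ has $P(0)=0$, $P(1)=1$ and $P(2),\dots,P(m-1)\in\{0,1\}$. It is shown in~\cite{DFH} that $m_d>d$, that $f$ is $O(\epsilon^{1/m_d}+p)$-close to a constant, and that this exponent is optimal. Two more exponents are left open there: the least $\nu_d$ such that $f$ is always $O(\epsilon^{1/\nu_d})$-close to a Boolean $O(1)$-junta, and the least $M_d$ such that $f$ is always $O(\epsilon^{1/M_d})$-close to a Boolean degree~$d$ function. In particular, the authors ask whether $M_d=m_d$.

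Call a polynomial $u$ on $\{0,1\}^s$ \emph{fully sensitive} if $u(0)=0$ and $u(\ee_i)=1$ for every unit vector $\ee_i$. Let $s_d$ be the largest $s$ admitting a fully sensitive Boolean degree~$d$ function; it is finite by~\cite{NS}. Let $k_d$ be the largest $k$ such that some fully sensitive degree~$d$ polynomial on $\{0,1\}^{s_d+1}$ is Boolean on all inputs of weight less than~$k$.

\begin{theorem}\label{thm:exponents}
For every $d$ we have $\nu_d=m_d$ and $M_d=k_d$, and $m_d\le k_d\le2d$. Moreover, $m_3=4$ and $M_3=6$.
\end{theorem}

As for $m_d$, we have no closed formula for $k_d$.

\subsection{Proof sketch}

Like~\cite{DFH}, we reduce to the uniform hypercube. Our hypercubes are $Q(a,x)$ for independent $a,x\sim\mu$, and we need no agreement theorem to paste them together. Instead, we expand $f^{\le d}$ at the random base point $a$ and round every monomial to an integer. (Filmus~\cite{Fil21} rounds linear functions on the symmetric group in this way, and random base points also appear in~\cite{FM}.) Since $a$ is a uniformly random vertex of $Q(a,x)$, the rounded polynomial usually coincides on all of $Q(a,x)$ with the Kindler--Safra approximation there. Deleting the monomials which make a non-Boolean hypercube likely then yields sparsity, and a second moment argument yields the rest of Theorem~\ref{thm:main}.

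For Theorem~\ref{thm:tail}, we find a set $J$ which is determined locally and contains all influential coordinates of $f^{\le d}$ on $Q(a,x)$. Doing so directly would leave an additive error, and making that error smaller than $\epsilon$ would cost a power of $1/\epsilon$. We therefore write $f^{\le d}=g+r$, with $g$ from Theorem~\ref{thm:main}. The coordinates relevant to $g$ can be read off its monomials without error. Those influential for $r$ are found with an error proportional to $\|r\|^2\le2^{O(d)}\epsilon$, so relative accuracy $2^{-O(d)}$ is enough.

\subsection*{Paper organization}

Section~\ref{sec:prel} collects preliminaries, and Section~\ref{sec:sparsity} develops the tools for sparse systems. Theorem~\ref{thm:main} is proved in Section~\ref{sec:structure}, Theorem~\ref{thm:tail} and its corollary in Section~\ref{sec:tail}, and Theorem~\ref{thm:exponents} in Section~\ref{sec:junta}.

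\section{Preliminaries}\label{sec:prel}

\paragraph{Efron--Stein decomposition}
Every function is an orthogonal sum $u=\sum_Su^{=S}$, where $u^{=S}$ depends only on $x_S$ and has mean zero in each of these coordinates. We have $\EE[u\mid x_S]=\sum_{T\subseteq S}u^{=T}$, and $u^{\le d}=\sum_{|S|\le d}u^{=S}$ is the orthogonal projection to degree~$d$. See~\cite[Chapter~8]{OD}.

\paragraph{Monomial expansion}
The monomials of $g$ at $b$ are
\[
 g_S(x)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}g(x_T,b_{-T}).
\]
Thus $g$ has degree $d$ if and only if $g_S=0$ for $|S|>d$, and $g$ is integer-valued if and only if all $g_S$ are. We put $N_g=\sum_S|g_S|$.

\paragraph{Random hypercubes}
Given $a,x\in\Omega$ and $\sigma\in\{0,1\}^n$, obtain $(a^\sigma,x^\sigma)$ from $(a,x)$ by swapping $a_i$ and $x_i$ wherever $\sigma_i=1$. If $a,x\sim\mu$ are independent, then so are $a^\sigma,x^\sigma$.

The restriction of $u$ to $Q(a,x)$ is the function $u_{a,x}(\sigma)=u(a^\sigma)$ on the uniform hypercube $\{0,1\}^n$. Restriction does not increase the degree. Writing $\bar\sigma$ for the complement of $\sigma$, we have
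\[
 u(x^\sigma)=u_{a,x}(\bar\sigma),\qquad
 u_{a^\sigma,x^\sigma}(z)=u_{a,x}(z\oplus\sigma),\qquad
 g_{b,x}(z)=\sum_Sg_S(x)\prod_{i\in S}z_i .
\]

\subsection{Unbiased structure theorems}

In this subsection all functions are on the uniform hypercube. Let $D_iU=U|_{z_i=1}-U|_{z_i=0}$ and $D_S=\prod_{i\in S}D_i$, so that $\|D_SU\|^2=4^{|S|}\sum_{T\supseteq S}\hat U(T)^2$.

\begin{lemma}\label{lem:cube}
Let $U$ have degree $k$.
\begin{enumerate}[(a)]
\item If $U$ is not identically zero, then $\Pr[U\ne0]\ge2^{-k}$.
\item $\EE[U^4]\le9^k\|U\|^4$, and $\Pr[|U|\ge\|U\|/2]\ge9^{-k-1}$.
\item If $U$ is Boolean, then its Fourier coefficients are multiples of $2^{-k}$, and the absolute values of its monomial coefficients sum to at most $6^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are the Schwartz--Zippel lemma, Bonami's lemma and the Paley--Zygmund inequality; see~\cite{OD}. In (c) the monomial coefficients are integers, which gives the first claim. Hence $\sum_S|\hat U(S)|\le2^k\sum_S\hat U(S)^2\le2^k$. The monomial coefficients of a character $\prod_{i\in S}(1-2z_i)$ have absolute sum $3^{|S|}$.
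\end{proof}

We use the following two theorems as black boxes.

\begin{theorem}[Kindler--Safra~\cite{KS}, Keller--Klein~\cite{KK}]\label{thm:ks}
There is $c>0$ such that if a Boolean $F$ is $\delta$-close to degree~$d$ and $\delta<c^d$, then $F$ is $2\delta$-close to a Boolean degree~$d$ function.
\end{theorem}

Using the zero function when $\delta\ge c^d$, we see that for every $\delta$, the function $F$ is $2^{O(d)}\delta$-close to a Boolean degree~$d$ function.

\begin{theorem}[Bourgain~\cite{Bou02}, Kindler--Kirshner--O'Donnell~{\cite[Theorem~3.5]{KKO}}]\label{thm:kko}
If a Boolean $F$ is $\delta$-close to degree~$d$, where $0<\delta\le1$, then $F$ is $O(\sqrt d\,\delta)$-close to a function of $2^{O(d)}/\delta^{O(1)}$ coordinates.
\end{theorem}

Together they show that a threshold independent of $\delta$ detects the junta.

\begin{lemma}\label{lem:threshold}
There is $\tau=2^{-O(d)}$ with the following property. Let $F$ be Boolean, let $H$ have degree~$d$, and let $\delta=\|F-H\|^2$. If $\|D_iH\|^2<\tau$ for all $i\notin J$, then $\sum_{S\not\subseteq J}\hat F(S)^2=O(\sqrt d\,\delta)$.
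\end{lemma}
\begin{proof}
Let $\delta_0=\min(c^d,4^{-d}/24)$. Let $M=2^{O(d)}$, $M\ge1$, bound the size of the junta in Theorem~\ref{thm:kko} for all $\delta\ge\delta_0$, and put $\tau=\delta_0/M$. We may assume that $\delta\le1$.

If $\delta<\delta_0$, let $G$ be given by Theorem~\ref{thm:ks}. Then $\|G-H\|^2\le6\delta<4^{-d}/4$. If $G$ depends on coordinate $i$, then $\|D_iG\|\ge2\cdot2^{-d}$ by Lemma~\ref{lem:cube}(c). Hence $\|D_iH\|\ge\|D_iG\|-2\|G-H\|\ge2^{-d}$, and so $i\in J$. The sum is thus at most $\|F-G\|^2\le2\delta$.

If $\delta\ge\delta_0$, let $V$ be the coordinates of the junta in Theorem~\ref{thm:kko}. The sets $S\not\subseteq V$ contribute $O(\sqrt d\,\delta)$. Every other $S\not\subseteq J$ meets $V\setminus J$, and such sets contribute at most $2\delta+\sum_{i\in V\setminus J}\|D_iH\|^2\le2\delta+M\tau\le3\delta$.
\end{proof}

\section{Sparsity}\label{sec:sparsity}

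\subsection{Reverse union bound}

Part (c) of the next lemma plays the role of the reverse union bound of~\cite{DFH}. Using the second moment in place of the Harris--FKG inequality makes the constant polynomial in~$K$.

\begin{lemma}\label{lem:moments}
Let $(w_S)$ be a $K$-sparse system of width $k$, let $N=\sum_Sw_S$, and let $V\subseteq[n]$.
\begin{enumerate}[(a)]
\item $\EE[N\mid x_V]\le2^{|V|}K$.
\item $\EE[N^2\mid x_V]\le2^{k+|V|}K\,\EE[N\mid x_V]$.
\item $\EE[N]\le2^kK\Pr[N\ne0]$ and $\EE[N^2]\le(2^kK)^2\Pr[N\ne0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), group the sets $S$ according to $R=S\cap V$, and note that $\EE[w_S\mid x_V]=\EE[w_S\mid x_R]$. For (b), write $\EE[w_SN\mid x_V]=\EE[w_S\EE[N\mid x_{S\cup V}]\mid x_V]$, apply (a), and sum over $S$. For (c), combine $\EE[N]^2\le\Pr[N\ne0]\EE[N^2]$ with the case $V=\emptyset$ of (b).
\end{proof}

\subsection{Pruning}

A system whose sum is usually bounded can be made sparse by a small change.

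\begin{lemma}\label{lem:pruning}
Let $(w_S)$ be a system of width $k$ such that $\sum_Sw_S\le K$ outside a set $B\subseteq\Omega$. Define $w'_S=w_S\cdot\one[\Pr[B\mid x_S]\le1/2]$. Then $(w'_S)$ is $2K$-sparse. Moreover, with probability at least $1-2^{k+2}\mu(B)$ we have $w'_S(x)=w_S(x)$ for all $S$.
\end{lemma}
\begin{proof}
By definition, $w'_S\le2\EE[w_S\one_{\Omega\setminus B}\mid x_S]$. Hence
\[
 \sum_{S\supseteq R}\EE[w'_S\mid x_R]\le2\EE\Bigl[\one_{\Omega\setminus B}\sum_Sw_S\Bigm|x_R\Bigr]\le2K .
\]
Let $u=\one_B$. If $\Pr[B\mid x_S]=\sum_{T\subseteq S}u^{=T}(x)$ exceeds $1/2$ for some $|S|\le k$, then $\sum_Tu^{=T}(x)^2>2^{-k-2}$ by Cauchy--Schwarz. The last sum has expectation $\mu(B)$, and we apply Markov's inequality.
\end{proof}

\subsection{Nearly Boolean sparse juntas}

\begin{lemma}\label{lem:nearly}
Let $g$ be a $(d,2\cdot6^d)$-sparse junta at $b$, and let $\gamma$ be the probability that $g$ is not Boolean on $Q(b,x)$, where $x\sim\mu$. Then $\gamma\le\beta(g)$, and each of
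\[
 \beta(g),\qquad\|g^2-g\|^2,\qquad\EE[(N_g-6^d)_+]
\]
is at most $2^{O(d)}\gamma$.
\end{lemma}
\begin{proof}
Let $K=2\cdot6^d$ and $q=g^2-g$. The monomials of $q$ are $q_U=\sum_{S\cup T=U}g_Sg_T-g_U$. As $N_g$ is an integer, $N_q\le2N_g^2$. Lemma~\ref{lem:moments}(a,b) gives $\EE[N_q\mid x_R]\le2^{5d+1}K^2$ whenever $|R|\le2d$, so $(|q_U|)$ is a $2^{O(d)}$-sparse system of width $2d$. Also, $N_q(x)\ne0$ exactly when $g$ is not Boolean on $Q(b,x)$. By Lemma~\ref{lem:moments}(c), both $\EE[N_q]$ and $\EE[N_q^2]$ are at most $2^{O(d)}\gamma$. Since $|q|\le N_q$, this bounds $\|q\|^2$.

Let $y$ be a minimal non-Boolean input, and let $R=\{i:y_i\ne b_i\}$. Then $q_R(y)=q(y)$ is a non-zero integer, and in particular $|R|\le2d$. We have $y\in Q(b,x)$ if and only if $x_R=y_R$, and then $|q_R(x)|\ge1$. Different points of $Q(b,x)$ have different sets $R$, so $\beta(g)\le\EE[N_q]$.

If $g$ is not Boolean on $Q(b,x)$, then $Q(b,x)$ contains a minimal non-Boolean input, so $\gamma\le\beta(g)$. Otherwise $N_g(x)\le6^d$ by Lemma~\ref{lem:cube}(c). Summing over minimal non-Boolean inputs and using Lemma~\ref{lem:moments}(a),
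\[
 \EE[(N_g-6^d)_+]\le\sum_y\Pr[x_R=y_R]\,\EE[N_g\mid x_R=y_R]\le4^dK\beta(g).\qedhere
\]
\end{proof}

\section{Structure theorem}\label{sec:structure}

We now prove Theorem~\ref{thm:main}. Let $h=f^{\le d}$. For $a,x\in\Omega$ put $F=f_{a,x}$, $H=h_{a,x}$ and $\delta(a,x)=\|F-H\|^2$. For independent $a,x\sim\mu$,
\begin{equation}\label{eq:delta}
 \EE[\delta(a,x)]=\|f-h\|^2\le\epsilon .
\end{equation}

\subsection{Step 1: Rounding}

\begin{lemma}\label{lem:rounding}
There is an integer-valued degree~$d$ function $u$ with $\Pr[f\ne u]\le2^{O(d)}\epsilon$.
\end{lemma}
\begin{proof}
For $a\in\Omega$, let $u[a]$ be obtained by expanding $h$ at the base point $a$ and rounding the values of every monomial to the nearest integer. This is an integer-valued function of degree~$d$.

Fix $a,x$. By Theorem~\ref{thm:ks} there is a Boolean degree~$d$ function $G$ such that $\|F-G\|^2$, and hence also $\|H-G\|^2$, is at most $2^{O(d)}\delta(a,x)$.

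Let $\sigma\in\{0,1\}^n$ be uniformly random. The monomials of $h$ at $a^\sigma$, evaluated at $x^\sigma$, are the monomial coefficients of $z\mapsto H(z\oplus\sigma)$, namely $\pm D_SH(\sigma)$. The coefficients of $z\mapsto G(z\oplus\sigma)$ are $\pm D_SG(\sigma)$, with the same signs. They are integers, and their sum is $G(\bar\sigma)$. Therefore $u[a^\sigma](x^\sigma)=G(\bar\sigma)$ whenever
\[
 Z(\sigma):=\sum_S\bigl(D_S(H-G)(\sigma)\bigr)^2<\frac14 .
\]
Since $H-G$ has degree $d$,
\[
 \EE_\sigma[Z]=\sum_T\sum_{S\subseteq T}4^{|S|}\,\widehat{(H-G)}(T)^2\le5^d\|H-G\|^2 .
\]
Recalling that $f(x^\sigma)=F(\bar\sigma)$, we get
\[
 \Pr_\sigma\bigl[u[a^\sigma](x^\sigma)\ne f(x^\sigma)\bigr]\le4\cdot5^d\|H-G\|^2+\|F-G\|^2\le2^{O(d)}\delta(a,x).
\]
Average over independent $a,x\sim\mu$. As $(a^\sigma,x^\sigma)$ has the law of $(a,x)$, equation~\eqref{eq:delta} gives $\Pr_{a,x}[u[a](x)\ne f(x)]\le2^{O(d)}\epsilon$. Take $u=u[a]$ for the best~$a$.
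\end{proof}

\subsection{Step 2: Pruning}

Let $u$ be given by Lemma~\ref{lem:rounding}, and let $\epsilon_1=\Pr[f\ne u]$. For $b\in\Omega$, let $B_b$ be the set of $x$ such that $u$ is not Boolean on $Q(b,x)$. If $x\in B_b$, then $u_{b,x}$ is non-Boolean on at least a $4^{-d}$ fraction of the hypercube, by Lemma~\ref{lem:cube}(a) applied to $u_{b,x}^2-u_{b,x}$. Hence $\EE_{b\sim\mu}[\mu(B_b)]\le4^d\epsilon_1$, and we can choose $b$ with
\begin{equation}\label{eq:base}
 \mu(B_b)\le4^d\epsilon_1 .
\end{equation}

The same bound holds for any $b$ satisfying $\mu_i(b_i)\ge1/2$ for all $i$. To see this, write $\mu_i$ as the average of the point mass at $b_i$ and a probability measure $\mu'_i$. Let $s\sim\prod_i\mu'_i$, and let $x$ be a uniformly random vertex of $Q(b,s)$. Then $x\sim\mu$ and $Q(b,x)\subseteq Q(b,s)$, so
\[
 \mu(B_b)\le\Pr[s\in B_b]\le4^d\Pr[u(x)\notin\{0,1\}]\le4^d\epsilon_1 .
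\]

Fix $b$ satisfying~\eqref{eq:base}, let $B=B_b$, expand $u$ at $b$, and define
\[
 g=\sum_{|S|\le d}u_S\cdot\one\bigl[\Pr[B\mid x_S]\le1/2\bigr].
\]
The summands are the monomials of $g$ at $b$. Outside $B$ we have $N_u\le6^d$ by Lemma~\ref{lem:cube}(c), so Lemma~\ref{lem:pruning} gives property~(i). It also shows that with probability at least $1-2^{d+2}\mu(B)$ we have $g_S(x)=u_S(x)$ for all $S$, in which case $g=u$ on all of $Q(b,x)$.

Consequently, both $\Pr[f\ne g]$ and the quantity $\gamma$ of Lemma~\ref{lem:nearly} are at most $2^{O(d)}\epsilon$. That lemma gives property~(ii). Since $g$ is integer-valued, $(f-g)^2\le\one[f\ne g]+(g^2-g)^2$ pointwise, and so the lemma also gives $\|f-g\|^2\le2^{O(d)}\epsilon$.

\subsection{Converse part}

Suppose that $g$ satisfies (i) and (ii). Since $g$ is integer-valued, $|g-\round(g,\{0,1\})|\le|g^2-g|$. By Lemma~\ref{lem:nearly}, $\|g^2-g\|^2\le2^{O(d)}\gamma\le2^{O(d)}\beta(g)\le2^{O(d)}\epsilon$. This completes the proof of Theorem~\ref{thm:main}.

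\section{Tail theorem}\label{sec:tail}

\subsection{Covering by cylinders}

A \emph{cylinder on $T$} is a set $\{x:x_T=t\}$, and its \emph{width} is $|T|$. We show that the set where a low-degree function is large can be almost covered by narrow cylinders of small total measure. The first lemma is a form of the level-$k$ inequality for global functions of Keevash, Lifshitz, Long and Minzer~\cite{KLLM}. We include a proof, by symmetrization in the manner of Bourgain~\cite{Bou99}.

\begin{lemma}\label{lem:global}
Let $u\colon\Omega\to[-1,1]$ vanish outside a set $B$ which has density at most $\theta$ in every cylinder of width at most $k$. Then $\|u^{\le k}\|^2\le(144^k\theta)^{1/3}\mu(B)$.
\end{lemma}
\begin{proof}
Let $\phi=u^{\le k}$, let $a,x\sim\mu$ be independent, and for $|S|\le k$ define
\[
 v_S(a,x)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}u^{=S}(x_T,a_{-T}),\qquad Y=\sum_{|S|\le k}v_S^2 .
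\]
The terms of $v_S$ are orthogonal, so $\EE[v_S^2]=2^{|S|}\|u^{=S}\|^2$ and $\EE[Y]\le2^k\|\phi\|^2$. Also $\EE_a[v_S]=u^{=S}(x)$, and swapping $a_i$ with $x_i$ negates exactly those $v_S$ with $i\in S$. By Jensen's inequality and Lemma~\ref{lem:cube}(b),
\[
 \EE[\phi^4]\le\EE\Bigl[\Bigl(\sum_Sv_S\Bigr)^4\Bigr]
 =\EE_{a,x,\sigma}\Bigl[\Bigl(\sum_S(-1)^{\sum_{i\in S}\sigma_i}v_S\Bigr)^4\Bigr]\le9^k\EE[Y^2].
\]

We claim that $(v_S^2)$ is a $4^k\theta$-sparse system on $\prod_i\Omega_i^2$. Fix $|R|\le k$ and values $a_R,x_R$, and let $u'=\sum_{T\subseteq R}(-1)^{|R\setminus T|}u(x_T,a_{R\setminus T},\cdot)$, a function of the coordinates outside $R$. Each term has squared norm at most $\theta$, so $\|u'\|^2\le4^{|R|}\theta$. For $S\supseteq R$, the function $v_S$ is what the definition above gives for $u'$ and the set $S\setminus R$. Hence $\sum_{S\supseteq R}\EE[v_S^2\mid a_R,x_R]\le2^{k-|R|}\|u'\|^2\le4^k\theta$, as claimed.

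Lemma~\ref{lem:moments}(b) now gives $\EE[Y^2]\le8^k\theta\EE[Y]$, and so $\EE[\phi^4]\le144^k\theta\|\phi\|^2$. By H\"older's inequality, $\|\phi\|^8=\EE[u\phi]^4\le\mu(B)^3\cdot144^k\theta\|\phi\|^2$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\phi$ have degree $k$, and let $\lambda,\eta>0$. There is a family of cylinders of width at most $k$, whose measures sum to at most $144^k\eta^{-3}\lambda^{-8}\|\phi\|^2$, which covers $\{|\phi|\ge\lambda\}$ except for a set of measure at most $\eta\|\phi\|^2$.
\end{lemma}
\begin{proof}
Put $\theta=144^{-k}(\eta\lambda^2)^3$, and start with $B=\{|\phi|\ge\lambda\}$. As long as $B$ has density more than $\theta$ in some cylinder of width at most $k$, add the cylinder to the family and remove it from $B$. Initially $\mu(B)\le\|\phi\|^2/\lambda^2$, so the measures of the chosen cylinders sum to at most $\|\phi\|^2/(\lambda^2\theta)$.

When the process stops, Lemma~\ref{lem:global} applies to $u=\one_B\operatorname{sgn}\phi$. Thus
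\[
 \lambda\mu(B)\le\EE[u\phi]\le\|u^{\le k}\|\,\|\phi\|\le(\eta\lambda^2\mu(B))^{1/2}\|\phi\|,
\]
that is, $\mu(B)\le\eta\|\phi\|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

Let $g$ be given by Theorem~\ref{thm:main}, with monomials $g_S$ at $b$. Keep the notation $h,F,H,\delta$ of Section~\ref{sec:structure}, and let $r=h-g=(f-g)^{\le d}$. For $i\in[n]$ and $s,t\in\Omega_i$, let $\phi_{i,s,t}=r|_{x_i=t}-r|_{x_i=s}$, a degree $d-1$ function of the other coordinates. For some $L=2^{O(d)}$,
\begin{equation}\label{eq:energy}
 \sum_i\EE_{s,t\sim\mu_i}\|\phi_{i,s,t}\|^2=2\sum_S|S|\,\|r^{=S}\|^2\le2d\|f-g\|^2\le L\epsilon .
\end{equation}
Take $\tau$ from Lemma~\ref{lem:threshold}, and apply Lemma~\ref{lem:cover} to $\phi_{i,s,t}$ with $\lambda=\sqrt\tau/2$ and $\eta=9^{-d}/L$. Call the resulting family $\mathcal C_{i,s,t}$. We choose the same family for $(s,t)$ and $(t,s)$.

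Given $a,x$, say that a set $S$ is \emph{active} if at least one of the following holds:
\begin{enumerate}[(1)]
\item $g_S$ is non-zero at some point of $Q(a,x)$.
\item $S=T\cup\{i\}$ with $i\notin T$, and some cylinder on $T$ in $\mathcal C_{i,a_i,x_i}$ meets $\prod_{j\ne i}\{a_j,x_j\}$.
\end{enumerate}
Active sets have size at most $d$, and whether $S$ is active depends only on the \emph{unordered} pairs $\{a_j,x_j\}$ for $j\in S$. Let $N(a,x)$ be the number of active sets and $J=J(a,x)$ their union. Below, $a,x\sim\mu$ are independent and $\sigma$ is uniform.

\paragraph{Few sets are active}
If $S$ satisfies (1), then $|g_S(a^\sigma)|\ge1$ for at least a $2^{-d}$ fraction of $\sigma$. The number of such sets is therefore at most
\[
 2^d\EE_\sigma[N_g(a^\sigma)]\le12^d+2^d\EE_\sigma[(N_g(a^\sigma)-6^d)_+].
\]
The last term has expectation at most $2^{O(d)}\epsilon$, by Lemma~\ref{lem:nearly} and property (ii). Given $a_i,x_i$, a cylinder $C\in\mathcal C_{i,a_i,x_i}$ meets $\prod_{j\ne i}\{a_j,x_j\}$ with probability at most $2^d\mu(C)$. By~\eqref{eq:energy}, the expected number of sets satisfying (2) is at most $2^d144^d\eta^{-3}\lambda^{-8}L\epsilon$. Altogether, for some $L'=2^{O(d)}$,
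\begin{equation}\label{eq:count}
 \EE[(N(a,x)-12^d)_+]\le L'\epsilon .
\end{equation}

\paragraph{Influential coordinates are rarely missed}
Say that $i$ is \emph{missed} if $i\notin J$ and $\|D_iH\|^2\ge\tau$. Suppose that this happens. By (1), $g_{a,x}$ does not depend on coordinate $i$, so $D_iH(\sigma)=\phi_{i,a_i,x_i}(a^\sigma_{-i})$. By Lemma~\ref{lem:cube}(b), this has magnitude at least $\lambda$ for at least a $9^{-d}$ fraction of $\sigma$. By (2), none of the points $a^\sigma_{-i}$ is covered by $\mathcal C_{i,a_i,x_i}$.

Given $a_i,x_i$, the point $a^\sigma_{-i}$ has law $\prod_{j\ne i}\mu_j$. Lemma~\ref{lem:cover} therefore gives
\[
 9^{-d}\Pr[i\text{ is missed}]\le\eta\EE\|\phi_{i,a_i,x_i}\|^2 .
\]
By~\eqref{eq:energy}, the probability that some coordinate is missed is at most $9^d\eta L\epsilon=\epsilon$.

\paragraph{Resetting the other coordinates}
Fix $a,x$ for which no coordinate is missed. Replacing $(a,x)$ by $(a^\sigma,x^\sigma)$ does not change $J$. By Lemma~\ref{lem:threshold},
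\[
 \Pr_\sigma[f(x^\sigma)\ne f(x^\sigma_J,a^\sigma_{-J})]
 =\EE_\sigma\bigl[(F(\bar\sigma)-F(\bar\sigma\oplus\one_{[n]\setminus J}))^2\bigr]
 \le4\sum_{S\not\subseteq J}\hat F(S)^2=O(\sqrt d\,\delta(a,x)).
\]
Averaging over $a,x$ and using~\eqref{eq:delta},
\begin{equation}\label{eq:reset}
 \Pr_{a,x}[f(x)\ne f(x_J,a_{-J})]=O(\sqrt d\,\epsilon).
\end{equation}

\paragraph{Concluding the proof}
By Markov's inequality we can fix $a$ so that~\eqref{eq:count} and~\eqref{eq:reset} both hold over $x$ alone, with their right-hand sides tripled. The indicators of the events ``$S$ is active'' then form a system of width $d$ in~$x$. Let $K_0=12^d+3L'2^{d+2}$ and $B=\{x:N(a,x)>K_0\}$, so that $\mu(B)\le2^{-d-2}\epsilon$. Lemma~\ref{lem:pruning} makes the system $2K_0$-sparse. It changes $J$ with probability at most $\epsilon$, and can only decrease $N$. The theorem follows with $K=2K_0$.

\subsection{Approximation by decision lists}

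We deduce Corollary~\ref{cor:list}. The ordering of the rules is taken from~\cite{FM}. Let $\psi(x)=f(x_{J(x)},a_{-J(x)})$ be the approximator of Theorem~\ref{thm:tail}.

\paragraph{General spaces}
Let $W=2dK$, so that $\Pr[|J|>W]\le\Pr[N>2K]\le\epsilon$. For every $x$ with $|J(x)|\le W$, include the rule ``if the input agrees with $x$ on $J(x)$ then output $\psi(x)$''. Sort the rules by decreasing $|J(x)|$, and end with an arbitrary default. If $y$ satisfies the rule of $x$, then $J(x)\subseteq J(y)$. So if $|J(y)|\le W$, the first rule satisfied by $y$ has $J(x)=J(y)$, and it outputs $\psi(y)$.

\paragraph{Positive lists}
On $(\{0,1\}^n,\mu_p)$ put $w^+_S(y)=\max_{z\le y}w_S(z)$, and define $N^+$ and $J^+$ accordingly. Then $\psi(y)$ is determined by $J^+(y)$ and the values of $y$ on it.

Let $y'$ be obtained from $y$ by resampling each coordinate with probability $1/2$. Since $p\le1/2$, for $z\le y$ and $|S|\le d$ we have $y'_S=z_S$ with probability at least $4^{-d}$. Hence $N^+(y)\le4^d\EE[N(y')\mid y]$. As $y'\sim\mu_p$,
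\begin{equation}\label{eq:positive}
 \EE[(N^+-4^dK)_+]\le4^dK\epsilon .
\end{equation}
So $|J^+|\le W:=2d4^dK$ with probability at least $1-\epsilon$.

Identify inputs with sets, and let $P(y)=y\cap J^+(y)$. Since the $w_S^+$ are monotone, $P$ is monotone and $J^+(P(y))=J^+(y)$. Thus $P(P(y))=P(y)$ and $\psi(y)=\psi(P(y))$. For each set $P_0$ of size at most $W$ in the image of $P$, include the rule ``if $y\supseteq P_0$ then output $\psi(P_0)$'', and sort by decreasing size. If $y\supseteq P_0$ then $P(y)\supseteq P_0$, so the list outputs $\psi(y)$ whenever $|P(y)|\le W$.

\paragraph{Monotone functions}
We use the following result of Liu and Meng~\cite[Lemmas~3.1 and~3.2]{LM}. Suppose that $f$ and the $w^+_S$ are monotone, and that the Boolean function $\psi(y)$ is determined by $J^+(y)$ and the values of $y$ on it. Then there are monotone Boolean functions $\psi^s$, for $s\in\{0,1\}^n$, such that $\EE_{s\sim\mu_p}\Pr[f\ne\psi^s]\le\Pr[f\ne\psi]$ and $\psi^s(y)$ is determined by $J^+(y\vee s)$ and the values of $y$ on it.

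As above, $\psi^s(y)=\psi^s(y\cap J^+(y\vee s))$. Hence the minterms of $\psi^s$ of size at most $W$ form a DNF which equals $\psi^s(y)$ whenever $|J^+(y\vee s)|\le W$. Since $y\vee s\in Q(y,s)$, the number $N^+(y\vee s)$ is at most $2^d$ times the average of $N^+$ over $Q(y,s)$. By~\eqref{eq:positive}, the choice $W=2d8^dK$ gives $\Pr_{y,s}[|J^+(y\vee s)|>W]\le\epsilon$. Taking the best $s$ completes the proof.

\section{Junta approximation}\label{sec:junta}

We prove Theorem~\ref{thm:exponents}. In this section the measure is $\mu_p$ with $p\le1/2$, constants depend on $d$, and $\lambda=\epsilon^{1/m_d}$ with $\epsilon\le1$. We use three facts from~\cite[Theorem~5.1 and Section~7]{DFH}. In the first two, $f$ is Boolean and $\epsilon$-close to degree~$d$.
\begin{enumerate}[(A)]
\item $f$ is $O(\lambda+p)$-close to a Boolean constant.
\item $\Pr[f\ne g]=O(\epsilon)$ for a degree~$d$ polynomial $g$ which is Boolean on inputs of weight at most $d$ and has $O(\epsilon/p^j)$ minimal non-Boolean inputs of weight $j$, for each $j$. If $g(0)=0$, then its monomial support has $O(1+\lambda/p^j)$ inclusion-minimal sets of size $j$.
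\item If $\lambda/p$ is an integer, then some Boolean function is $O(\epsilon)$-close to degree~$d$ and $\Omega(\lambda)$-far from constant.
\end{enumerate}

A degree~$d$ polynomial $u$ which is Boolean on all inputs of weight at most $2d$ is Boolean everywhere, since $u^2-u$ has degree $2d$. Hence $k_d\le2d$. Taking $u=P(y_1+\dots+y_{s_d+1})$, with $P$ as in the definition of $m_d$, shows that $k_d\ge m_d$.

\subsection{Converse part}

An $O(1)$-junta is $O(p)$-close to a constant. Letting $p\to0$ in (C) therefore shows that $\nu_d\ge m_d$.

Next, let $u$ attain $k_d$, and let $f=\round(u,\{0,1\})$. Then $f$ is $O(p^{k_d})$-close to degree~$d$. By the definition of $s_d$, every Boolean degree~$d$ function differs from $f$ on an input of weight at most $1$, and so is $\Omega(p)$-far from $f$. Hence $M_d\ge k_d$.

\subsection{Direct part}

Take $g$ from (B). Complementing if necessary, assume that $g(0)=0$. Note that $\lambda\le\epsilon^{1/k_d}$. If $g$ is Boolean then it is a junta~\cite{NS}, and both upper bounds follow. If $p\le\lambda$, then they follow from (A).

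In the remaining case $g$ has a minimal non-Boolean input, of weight at most $2d$, so $p^{2d}=O(\epsilon)$. Since $m_d>d$, this gives $p^2=O(\lambda)$. Since $p>\lambda$, the set $V=\{i:g(\ee_i)=1\}$ has size $O(1)$ by (B). We split according to $y_V$.
\begin{itemize}
\item The probability that $y_V$ has weight at least $2$ is $O(p^2)$.
\item If $y_V=0$ and $g(y)\ne0$, then $y$ contains an inclusion-minimal set of the monomial support of size at least $2$. By (B), this has probability $O(p^2+\lambda)$.
\item For $i\in V$, the event $y_V=\ee_i$ has probability $\Theta(p)$, so the corresponding restriction of $f$ is $O(\epsilon/p)$-close to degree~$d$. By (A), it is $O((\epsilon/p)^{1/m_d}+p)$-close to a constant $c_i\in\{0,1\}$. This contributes an error of $O(\lambda+p^2)$.
\end{itemize}
Thus $f$ is $O(\lambda)$-close to the OR of the variables $y_i$ with $i\in V$ and $c_i=1$. This proves $\nu_d\le m_d$.

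If $|V|\le s_d$, replace the OR by a fully sensitive Boolean degree~$d$ function of the same variables, at a cost of $O(p^2)=O(\lambda)$. If $|V|>s_d$, then by the definition of $k_d$, the polynomial $g$ has a non-Boolean input of weight at most $k_d$, and hence a minimal one. Then $p^{k_d}=O(\epsilon)$, and by (A), $f$ is $O(\epsilon^{1/k_d})$-close to a constant. This proves $M_d\le k_d$.

\subsection{Degree three}

A cubic with $P(0)=0$ and $P(1)=1$ has vanishing fourth difference, so $6P(2)-4P(3)+P(4)=4$. This has no Boolean solution, and so $m_3=4$.

Next, $s_3\le6$. Otherwise, averaging a fully sensitive Boolean cubic on $7$ variables over inputs of weight $j$ gives $P(j)=j-\alpha\binom j2+\alpha'\binom j3$, with $0\le P(j)\le1$ for $0\le j\le7$. From $P(2)\le1$ we get $\alpha\ge1$, and from $P(5)\ge0$ we get $\alpha'\ge\alpha-1/2$. Then $P(7)=7-21\alpha+35\alpha'\ge7/2$, a contradiction.

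It remains to find a fully sensitive cubic on $7$ variables which is Boolean up to weight $5$. Its restriction to $s_3+1$ variables then shows that $k_3\ge6$. The translates of $\{0,1,3\}$ and of $\{0,2,3\}$ in $\mathbb Z_7$ form two Fano planes with no common line. Let $\mathcal T$ consist of their $14$ lines, and put
\[
 u=\sum_iy_i-\sum_{i<j}y_iy_j+\sum_{|S|=3,\ S\notin\mathcal T}\ \prod_{i\in S}y_i .
\]
On a set of size $1,2,3,4,5$ containing $t$ members of $\mathcal T$, the value of $u$ is $1$, $1$, $1-t$, $2-t$, $5-t$, respectively. For three points, $t\le1$. Four points contain exactly one line of a Fano plane, unless they are the complement of a line, in which case they contain none. The planes share no line, so $t\in\{1,2\}$. Five points contain exactly two lines of each plane, so $t=4$. In all cases $u\in\{0,1\}$, and therefore $M_3=k_3=6$.

\begin{thebibliography}{99}
\small
\bibitem{Bou99} J. Bourgain. Appendix to E. Friedgut, Sharp thresholds of graph properties, and the $k$-SAT problem. \emph{J. Amer. Math. Soc.} 12, 1999.
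\bibitem{Bou02} J. Bourgain. On the distribution of the Fourier spectrum of Boolean functions. \emph{Israel J. Math.} 131, 2002.
\bibitem{DFH} I. Dinur, Y. Filmus and P. Harsha. Sparse juntas on the biased hypercube. \emph{TheoretiCS} 3, Article 18, 2024. arXiv:1711.09428.
\bibitem{Fil16} Y. Filmus. Friedgut--Kalai--Naor theorem for slices of the Boolean cube. \emph{Chicago J. Theoret. Comput. Sci.}, 2016.
\bibitem{Fil21} Y. Filmus. Boolean functions on $S_n$ which are nearly linear. \emph{Discrete Analysis} 2021:25.
\bibitem{FM} Y. Filmus and D. Minzer (communicated by). On the proof of Friedgut's DNF conjecture. arXiv:2611.40054, 2026.
\bibitem{FKN} E. Friedgut, G. Kalai and A. Naor. Boolean functions whose Fourier transform is concentrated on the first two levels. \emph{Adv. Appl. Math.} 29, 2002.
\bibitem{Hat} H. Hatami. A structure theorem for Boolean functions with small total influences. \emph{Ann. of Math.} 176, 2012.
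\bibitem{JOW} J. Jendrej, K. Oleszkiewicz and J. O. Wojtaszczyk. On some extensions of the FKN theorem. \emph{Theory Comput.} 11, 2015.
\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer. Hypercontractivity for global functions and sharp thresholds. \emph{J. Amer. Math. Soc.} 37, 2024.
\bibitem{KK} N. Keller and O. Klein. A structure theorem for almost low-degree functions on the slice. \emph{Israel J. Math.} 240, 2020.
\bibitem{KKO} G. Kindler, N. Kirshner and R. O'Donnell. Gaussian noise sensitivity and Fourier tails. \emph{Israel J. Math.} 225, 2018.
\bibitem{KS} G. Kindler and S. Safra. Noise-resistant Boolean functions are juntas. Manuscript, 2002.
\bibitem{LM} C. Liu and B. Meng. Bounded relative boundary implies narrow DNF approximation. arXiv:2609.00240, 2026.
\bibitem{NS} N. Nisan and M. Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity} 4, 1994.
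\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{RS} A. Rubinstein and M. Safra. Boolean functions whose Fourier transform is concentrated on pairwise disjoint subsets of the input. arXiv:1512.09045, 2015.
\end{thebibliography}

\end{document}
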